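\documentclass[11pt, twoside]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{\bf\Large
A Short Proof of the Endpoint Lorentz Inequality\\
for Riesz Potentials with Respect to General Measures
\footnotetext{\hspace{-0.35cm} 2020
\emph{Mathematics Subject Classification}.
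Primary 42B25; Secondary 46E30, 46E35, 26D10.
\endgraf \emph{Key words and phrases}.
Riesz potential, Lorentz space, mean oscillation,
decreasing rearrangement, relative isoperimetric inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $n\ge2$ and $\alpha\in(0,n)$. Hu, Yang, and Yuan recently showed
that the Riesz potential $I_\alpha$ and the Riesz transform $R$ satisfy
\begin{align*}
\|I_\alpha f\|_{L^{\frac{n}{n-\alpha},1}(\mu)}
\le C_{n,\alpha}\int_{\rn}|Rf(x)|[M\mu(x)]^{1-\frac{\alpha}{n}}\,dx
\end{align*}
for every $f\in C_{\rm c}^\infty(\rn)$ and every locally finite
nonnegative Borel measure $\mu$, where $M$ is the Hardy--Littlewood
maximal operator. We give a short proof that treats all $\alpha$ at
once and needs no dyadic cubes and no covering, stopping, or counting
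argument. Its geometric inputs are the coarea formula and the relative
isoperimetric inequality. The measure $\mu$ is handled by one
application of Tonelli's theorem. The proof gives a stronger estimate
for mean oscillations, in $L^{p,1}(\mu)$ for every $p\in(1,\infty)$,
from which the inequality for curl-free fields follows without
approximation.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In this article, the dimension $n$ is at least $2$. Given
$\alpha\in(0,n)$, the \emph{Riesz potential} of a function $f$ on $\rn$ is
\begin{align*}
I_\alpha f(x):=\frac{1}{\gamma(\alpha)}
\int_{\rn}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,
\quad\text{where}\quad
\gamma(\alpha):=\frac{2^\alpha\pi^{\frac n2}\Gamma(\frac\alpha2)}
{\Gamma(\frac{n-\alpha}{2})},
\end{align*}
at those $x\in\rn$ where the integral converges absolutely.
The \emph{vector-valued Riesz transform} of $f\in C_{\rm c}^\infty(\rn)$
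is $Rf:=\nabla I_1f$.

The Hardy--Littlewood--Sobolev theorem does not extend to $L^1(\rn)$:
the operator $I_\alpha$ does not map this space into
$L^{\frac{n}{n-\alpha}}(\rn)$. Stein and Weiss \cite{SteinWeiss1960}
obtained a substitute with $\|f\|_{L^1}+\|Rf\|_{L^1}$ on the right-hand
side, and Schikorra, Spector, and Van Schaftingen \cite{SSVS2017} found
that the first of these two terms can be dropped. Spector
\cite{Spector2020} then reached the best target on the Lorentz scale,
\begin{align}\label{eq:Spector}
\|I_\alpha f\|_{L^{\frac{n}{n-\alpha},1}(\rn)}
\le C_{n,\alpha}\|Rf\|_{L^1(\rn;\rn)};
\end{align}
see \cite{Spector2019} for a streamlined proof.

Endpoint inequalities with a general measure on the left-hand side have
been studied since the work of Meyers and Ziemer \cite{MeyersZiemer1977}.
In their recent versions
\cite{PerezRela2023,MPW2024,BMOPR2026}, the measure is arbitrary and the
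right-hand side carries a maximal function such as
\begin{align*}
M\mu(x):=\sup_{r\in(0,\infty)}\frac{\mu(B(x,r))}{|B(x,r)|},
\quad\forall\,x\in\rn.
\end{align*}
Bortz, Moen, Olivo, P\'erez, and Rela
\cite[Corollary~2.12 and Remark~2.18]{BMOPR2026} obtained such a version
of \eqref{eq:Spector} for $\alpha=1$ and asked about the other values of
$\alpha$. Hu, Yang, and Yuan \cite[Theorem~1.1]{HYY2026} settled the
question with the following result.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,n)$ and $p=\frac{n}{n-\alpha}$. For every locally finite
nonnegative Borel measure $\mu$ on $\rn$ and every
$f\in C_{\rm c}^\infty(\rn)$,
\begin{align}\label{eq:main}
\|I_\alpha f\|_{L^{p,1}(\mu)}
\le C_{n,\alpha}\int_{\rn}|Rf(x)|[M\mu(x)]^{\frac1p}\,dx,
\end{align}
where the positive constant $C_{n,\alpha}$ depends only on $n$ and $\alpha$.
\end{theorem}

The proof in \cite{HYY2026}, the only one that we know of, treats
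$\alpha<1$, $\alpha=1$, and $\alpha>1$ separately. It passes to $3^n$
shifted dyadic grids, sorts the cubes by the density of a level set,
locates the scales at which this density crosses $\frac12$, and sums over
the scales by a nonlinear counting estimate. For $\alpha<1$, it also shows
that $\mu$ does not charge the essential boundary of the level set.

Our purpose is to prove Theorem~\ref{thm:main} without any of these steps.
For any $u\in L^1_{\rm loc}(\rn)$, $t\in(0,\infty)$, and $x\in\rn$,
consider the \emph{mean oscillation}
\begin{align*}
\osc_tu(x):=\frac{1}{|B(x,t)|^2}
\int_{B(x,t)}\int_{B(x,t)}|u(y)-u(z)|\,dy\,dz.
\end{align*}
We deduce Theorem~\ref{thm:main} from the next estimate. Its proof does
not use any relation between $p$ and $\alpha$, so we impose none.

\begin{theorem}\label{thm:osc}
Let $\alpha\in(0,n)$ and $p\in(1,\infty)$. Given a locally finite
nonnegative Borel measure $\mu$ on $\rn$, put
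\begin{align}\label{eq:w}
w(y):=\sup_{r\in(0,\infty)}
\frac{[\mu(B(y,r))]^{\frac1p}}{r^{n-\alpha}},\quad\forall\,y\in\rn.
\end{align}
Then, for any $u\in W^{1,1}_{\rm loc}(\rn)$,
\begin{align}\label{eq:osc}
\int_0^\infty t^{\alpha-2}\|\osc_tu\|_{L^{p,1}(\mu)}\,dt
\le C_{n,p}\int_{\rn}|\nabla u(y)|w(y)\,dy.
\end{align}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm (i)}]
\item If $p=\frac{n}{n-\alpha}$, then $w=(\omega_nM\mu)^{1/p}$, where
$\omega_n$ is the volume of the unit ball. For smaller $p$, the function
$w^p$ is a fractional maximal function of $\mu$, as in the case $\alpha=1$
considered in \cite[Corollary~2.12]{BMOPR2026}.

\item When $\mu$ is the Lebesgue measure, it is known that the norms of
the individual scales can be summed. See \cite{Kolyada1993} for Besov
spaces and \cite{Stolyarov2022,SSS2025} for Besov--Lorentz spaces.

\item For $p=\frac{n}{n-\alpha}$, a dyadic form of \eqref{eq:osc} for
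characteristic functions is implicit in \cite[Lemmas~3.5--3.7]{HYY2026}.
Our contribution is the way in which the estimate is proved, together with
its use for all $\alpha$ at once. No result of \cite{HYY2026} is used below.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:osc} also applies directly to nonsmooth gradients.

\begin{corollary}\label{cor:curl}
Let $\alpha$, $p$, $\mu$, and $w$ be as in Theorem~\ref{thm:osc}, and let
$u\in W^{1,1}_{\rm loc}(\rn)$ satisfy $|\nabla u|w\in L^1(\rn)$. Then
$I_\alpha\nabla u$ is defined $\mu$-almost everywhere and
\begin{align*}
\big\||I_\alpha\nabla u|\big\|_{L^{p,1}(\mu)}
\le C_{n,\alpha,p}\int_{\rn}|\nabla u(y)|w(y)\,dy.
\end{align*}
\end{corollary}

\begin{remark}
By the Poincar\'e lemma, a curl-free field in $L^1(\rn;\rn)$ is the
gradient of a function in $W^{1,1}_{\rm loc}(\rn)$. Thus,
Corollary~\ref{cor:curl} with $p=\frac{n}{n-\alpha}$ contains
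\cite[Corollary~1.3]{HYY2026}.
\end{remark}

Let us describe the argument. Calder\'on's reproducing formula bounds
$|I_\alpha f|$ at every point by an integral of the oscillations of $I_1f$.
The coarea formula then reduces the problem to a characteristic function
$\one_E$. This reduction goes back to Federer and Fleming
\cite{FedererFleming1960} and Maz'ya (see \cite{Mazya2011}), and it is also
the starting point of \cite{Spector2020,HYY2026}. From \cite{HYY2026} we
take the idea that the relative isoperimetric inequality, applied at each
scale, supplies the gain needed for convergence. Here it bounds
$\osc_t\one_E(x)$ in terms of $\sigma(B(x,t))$, where $\sigma$ is the
perimeter measure of $E$. The new step is Lemma~\ref{lem:key}: after a
dilation, the decreasing rearrangement of $x\mapsto\sigma(B(x,t))$ with
respect to $\mu$ lies below an explicit function which \emph{does not
depend on $t$}. What remains is a double integral that can be computed
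exactly.

Section~\ref{sec:pre} collects the standard facts that we need.
Section~\ref{sec:char} contains the estimate for characteristic functions,
and Section~\ref{sec:proofs} derives the results stated above from it.

Our notation is as follows. The ball $B(x,r)$ is open, ${\bf 0}$ is the
origin, $|E|$ is the Lebesgue measure of $E$, and $\one_E$ is its
characteristic function. For $q\in(1,\infty)$, we write
$q':=\frac{q}{q-1}$; in particular, $n'=\frac{n}{n-1}$. For a function
$\phi$ on $\rn$, we put $\phi_t(x):=t^{-n}\phi(x/t)$ and
$\widehat\phi(\xi):=\int_{\rn}\phi(x)e^{-ix\cdot\xi}\,dx$.
Constants such as $C_{n,p}$ depend only on their subscripts and may change
from one occurrence to the next. We agree that $0\cdot\infty=0$.

\section{Preliminaries}\label{sec:pre}

From now on, $\mu$ is a locally finite nonnegative Borel measure on $\rn$
and $p\in(1,\infty)$. We normalize the Lorentz norm as in \cite{HYY2026}.

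\begin{definition}
For a Borel function $g$ on $\rn$, the \emph{Lorentz norm} and the
\emph{decreasing rearrangement} of $g$ with respect to $\mu$ are
\begin{align*}
\|g\|_{L^{p,1}(\mu)}&:=p\int_0^\infty[\mu(\{|g|>s\})]^{\frac1p}\,ds,\\
g^*(m)&:=\inf\{s\in[0,\infty):\mu(\{|g|>s\})\le m\},
\quad\forall\,m\in(0,\infty).
\end{align*}
\end{definition}

Since $g^*(m)>s$ if and only if $\mu(\{|g|>s\})>m$, computing the area of
the set of all $(s,\rho)\in(0,\infty)^2$ with $\mu(\{|g|>s\})>\rho^p$ in
two ways gives
\begin{align}\label{eq:norm}
\|g\|_{L^{p,1}(\mu)}=p\int_0^\infty g^*(\rho^p)\,d\rho.
\end{align}
We also use \emph{Minkowski's inequality}: if $J$ is an interval and $G$ is
a nonnegative Borel function on $\rn\times J$, then
\begin{align}\label{eq:Minkowski}
\left\|\int_JG(\cdot,s)\,ds\right\|_{L^{p,1}(\mu)}
\le\int_J\|G(\cdot,s)\|_{L^{p,1}(\mu)}\,ds.
\end{align}
This standard fact holds whether or not $\mu$ has atoms. Indeed,
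\eqref{eq:norm} can be rewritten as
$\|g\|_{L^{p,1}(\mu)}=\frac{1}{p'}\int_0^\infty m^{\frac1p-2}
[\int_0^mg^*(r)\,dr]\,dm$. The bracket is the supremum of
$\int|g|h\,d\mu$ over all $h$ with $0\le h\le1$ and $\int h\,d\mu\le m$,
so \eqref{eq:Minkowski} follows from Tonelli's theorem.

\begin{definition}
A measurable set $E\subset\rn$ has \emph{locally finite perimeter} if the
distributional gradient $D\one_E$ is an $\rn$-valued Radon measure. Its
total variation $|D\one_E|$ is then called the \emph{perimeter measure}
of $E$.
\end{definition}

Two textbook results about such sets are needed. The first is the relative
isoperimetric inequality; see \cite[Proposition~12.37]{Maggi2012}.

\begin{lemma}\label{lem:iso}
If $E\subset\rn$ has locally finite perimeter, then, for any ball $B$,
\begin{align*}
\min\{|B\cap E|,|B\setminus E|\}\le C_n\left[|D\one_E|(B)\right]^{n'}.
\end{align*}
\end{lemma}

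The second is the coarea formula. It is \cite[Theorem~3.40]{AFP2000} when
$v$ is the characteristic function of a bounded Borel set, and monotone
convergence gives the general case.

\begin{lemma}\label{lem:coarea}
If $u\in W^{1,1}_{\rm loc}(\rn)$, then $\{u>s\}$ has locally finite
perimeter for almost every $s\in\mathbb R$ and, for any Borel function
$v:\rn\to[0,\infty]$,
\begin{align*}
\int_{\mathbb R}\int_{\rn}v\,d|D\one_{\{u>s\}}|\,ds
=\int_{\rn}|\nabla u(y)|v(y)\,dy.
\end{align*}
\end{lemma}

Finally, splitting the integral at $\tau=a$ shows that, for any
$q\in(1,\infty)$ and $a\in[0,\infty]$,
\begin{align}\label{eq:calc}
\int_0^\infty\min\left\{1,\frac a\tau\right\}^q\,d\tau=q'a.
\end{align}

\section{Oscillation Estimates for Characteristic Functions}\label{sec:char}

Fix $\alpha\in(0,n)$ and let $w$ be as in \eqref{eq:w}. The measure of the
open ball $B(y,r)$ is a lower semicontinuous function of $y$, so $w$ is a
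Borel function. This section is devoted to the following version of
Theorem~\ref{thm:osc} for sets.

\begin{proposition}\label{pro:char}
If $E\subset\rn$ has locally finite perimeter, then
\begin{align*}
\int_0^\infty t^{\alpha-2}\|\osc_t\one_E\|_{L^{p,1}(\mu)}\,dt
\le C_n\,pp'\int_{\rn}w\,d|D\one_E|.
\end{align*}
\end{proposition}

The relation between $\mu$ and $w$ enters its proof only through the next
lemma.

\begin{lemma}\label{lem:key}
Let $\sigma$ be a locally finite nonnegative Borel measure on $\rn$, and define
\begin{align}\label{eq:Phi}
\Phi(\lambda):=\int_{\rn}\min\left\{1,\frac{w(y)}{\lambda}\right\}^p
\,d\sigma(y),\quad\forall\,\lambda\in(0,\infty).
\end{align}
Then, for any $t,\lambda\in(0,\infty)$,
\begin{align*}
\mu\left(\{x\in\rn:\sigma(B(x,t))>\Phi(\lambda)\}\right)
\le(t^{n-\alpha}\lambda)^p.
\end{align*}
\end{lemma}

\begin{proof}
Suppose that this fails for some $t$ and $\lambda$. Then
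$\Phi(\lambda)<\infty$. Intersecting the set on the left with a large ball,
we obtain a Borel set $A$ such that $(t^{n-\alpha}\lambda)^p<\mu(A)<\infty$
and $\sigma(B(x,t))>\Phi(\lambda)$ for any $x\in A$. By \eqref{eq:w}, for
any $y\in\rn$,
\begin{align*}
\mu(A\cap B(y,t))
\le\min\left\{\mu(A),[t^{n-\alpha}w(y)]^p\right\}
\le\mu(A)\min\left\{1,\frac{w(y)}{\lambda}\right\}^p.
\end{align*}
Tonelli's theorem now gives
\begin{align*}
\mu(A)\Phi(\lambda)<\int_A\sigma(B(x,t))\,d\mu(x)
=\int_{\rn}\mu(A\cap B(y,t))\,d\sigma(y)\le\mu(A)\Phi(\lambda),
\end{align*}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:char}]
Let $\sigma:=|D\one_E|$ and let $\Phi$ be as in \eqref{eq:Phi}. For any
$x\in\rn$ and $t\in(0,\infty)$, Lemma~\ref{lem:iso} with $B:=B(x,t)$ yields
\begin{align*}
\osc_t\one_E(x)=\frac{2|B\cap E||B\setminus E|}{|B|^2}
\le\frac{2\min\{|B\cap E|,|B\setminus E|\}}{|B|}
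\le C_n\min\left\{1,\frac{\sigma(B(x,t))}{t^{n-1}}\right\}^{n'}.
\end{align*}
By Lemma~\ref{lem:key}, we have $\sigma(B(x,t))\le\Phi(\lambda)$ for all
$x$ outside a set of $\mu$-measure at most $(t^{n-\alpha}\lambda)^p$.
Hence, for any $t,\lambda\in(0,\infty)$,
\begin{align*}
(\osc_t\one_E)^*\left((t^{n-\alpha}\lambda)^p\right)
\le C_n\min\left\{1,\frac{\Phi(\lambda)}{t^{n-1}}\right\}^{n'}.
\end{align*}
We insert this into \eqref{eq:norm} with $\rho=t^{n-\alpha}\lambda$ and
integrate in $t$. By Tonelli's theorem,
\begin{align*}
\int_0^\infty t^{\alpha-2}\|\osc_t\one_E\|_{L^{p,1}(\mu)}\,dt
&\le C_n\,p\int_0^\infty\int_0^\infty
\min\left\{1,\frac{\Phi(\lambda)}{t^{n-1}}\right\}^{n'}
t^{n-2}\,dt\,d\lambda\\
&=C_n\,pn'\int_0^\infty\Phi(\lambda)\,d\lambda
=C_n\,pn'p'\int_{\rn}w\,d\sigma.
\end{align*}
The first equality is \eqref{eq:calc} with $q=n'$ and $\tau=t^{n-1}$, and
the second is \eqref{eq:calc} with $q=p$ and $\tau=\lambda$. This proves
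Proposition~\ref{pro:char}.
\end{proof}

\begin{remark}
The function $\Phi$ is borrowed from real interpolation. It is the
$K$-functional of the constant function $1$ for the couple
$(L^1(\sigma),L^1(w^p\,d\sigma))$, evaluated at $\lambda^{-p}$, and the last
equality above is the classical computation for weighted $L^1$ spaces; see
\cite[Section~5.4]{BerghLofstrom1976}. The two uses of \eqref{eq:calc} show
where the hypotheses matter. The integral in $\lambda$ converges because
$p>1$. The integral in $t$ converges because $n\ge2$ and the isoperimetric
exponent $n'$ exceeds $1$.
\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:osc}
and Corollary \ref{cor:curl}}\label{sec:proofs}

We first pass from sets to functions.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Choose a Borel representative of $u$ and let $E_s:=\{u>s\}$ for any
$s\in\mathbb R$. Since
$|u(y)-u(z)|=\int_{\mathbb R}|\one_{E_s}(y)-\one_{E_s}(z)|\,ds$,
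Tonelli's theorem shows that $\osc_t\one_{E_s}(x)$ is a Borel function of
$(x,t,s)$ and that $\osc_tu(x)=\int_{\mathbb R}\osc_t\one_{E_s}(x)\,ds$
for every $x$ and $t$. From \eqref{eq:Minkowski},
Proposition~\ref{pro:char}, and Lemma~\ref{lem:coarea}, we obtain
\begin{align*}
\int_0^\infty t^{\alpha-2}\|\osc_tu\|_{L^{p,1}(\mu)}\,dt
&\le\int_{\mathbb R}\int_0^\infty
t^{\alpha-2}\|\osc_t\one_{E_s}\|_{L^{p,1}(\mu)}\,dt\,ds\\
&\le C_{n,p}\int_{\mathbb R}\int_{\rn}w\,d|D\one_{E_s}|\,ds
=C_{n,p}\int_{\rn}|\nabla u(y)|w(y)\,dy,
\end{align*}
which is \eqref{eq:osc}.
\end{proof}

Oscillations control convolutions with kernels of mean zero. Indeed, let
$\psi\in C_{\rm c}^\infty(B({\bf 0},1))$ have integral zero and let
$u\in L^1_{\rm loc}(\rn)$. Then, with $B:=B(x,t)$,
\begin{align}\label{eq:conv}
|\psi_t*u(x)|
=\left|\frac{1}{|B|}\int_B\int_B\psi_t(x-y)[u(y)-u(z)]\,dy\,dz\right|
\le\omega_n\|\psi\|_{L^\infty}\osc_tu(x).
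\end{align}
To apply this to $I_\alpha f$, we use Calder\'on's reproducing formula
\cite{Calderon1964}, in a form that is verified in the proof below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall (see \cite[Chapter~V, Section~1]{Stein1970}) that, for any
$\beta\in(0,n)$ and $x\in\rn$,
\begin{align}\label{eq:Fourier}
I_\beta f(x)=\frac{1}{(2\pi)^n}
\int_{\rn}|\xi|^{-\beta}\widehat f(\xi)e^{ix\cdot\xi}\,d\xi,
\end{align}
the integral being absolutely convergent. In particular, $u:=I_1f$ is
smooth and bounded, and $\nabla u=Rf$.

Fix a nonzero, real-valued, radial function
$\eta\in C_{\rm c}^\infty(B({\bf 0},\frac12))$ with integral zero, and let
$\psi:=\eta*\eta$. Then $\psi\in C_{\rm c}^\infty(B({\bf 0},1))$ has
integral zero. Moreover, $\widehat\psi=\widehat\eta^{\,2}$ is a nonzero,
nonnegative, radial Schwartz function which is $O(|\xi|^2)$ at the origin.
By scaling, there is therefore a constant $c\in(0,\infty)$, independent of
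$f$ and $\mu$, such that
\begin{align*}
\int_0^\infty t^{\alpha-2}\widehat\psi(t\xi)\,dt=c|\xi|^{1-\alpha},
\quad\forall\,\xi\in\rn\setminus\{{\bf 0}\}.
\end{align*}
Combining this with \eqref{eq:Fourier} for $\beta=1$ and $\beta=\alpha$,
we find that, for every $x\in\rn$,
\begin{align*}
\int_0^\infty t^{\alpha-2}\psi_t*u(x)\,dt
=\frac{1}{(2\pi)^n}\int_0^\infty\int_{\rn}
t^{\alpha-2}\widehat\psi(t\xi)|\xi|^{-1}\widehat f(\xi)e^{ix\cdot\xi}
\,d\xi\,dt
=cI_\alpha f(x).
\end{align*}
Here Fubini's theorem applies because $\widehat\psi\ge0$ and
$|\xi|^{-\alpha}\widehat f(\xi)$ is integrable. Thus, by \eqref{eq:conv},
\begin{align}\label{eq:pointwise}
|I_\alpha f(x)|\le C_{n,\alpha}\int_0^\infty t^{\alpha-2}\osc_tu(x)\,dt,
\quad\forall\,x\in\rn.
\end{align}
Since $w=(\omega_nM\mu)^{1/p}$ for $p=\frac{n}{n-\alpha}$, it follows from
\eqref{eq:pointwise}, \eqref{eq:Minkowski}, and Theorem~\ref{thm:osc} that
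\begin{align*}
\|I_\alpha f\|_{L^{p,1}(\mu)}
\le C_{n,\alpha}\int_0^\infty t^{\alpha-2}\|\osc_tu\|_{L^{p,1}(\mu)}\,dt
\le C_{n,\alpha}\int_{\rn}|Rf(x)|[M\mu(x)]^{\frac1p}\,dx.
\end{align*}
Theorem~\ref{thm:main} is proved.
\end{proof}

It remains to treat general gradients.

\begin{proof}[Proof of Corollary~\ref{cor:curl}]
Let $A$ be a ball with $\mu(A)>0$. By the layer-cake formula, \eqref{eq:w},
and \eqref{eq:calc}, for any $y\in\rn$,
\begin{align*}
\int_A\frac{d\mu(x)}{|x-y|^{n-\alpha}}
\le\int_0^\infty\min\left\{\mu(A),\left[\frac{w(y)}{\tau}\right]^p\right\}
\,d\tau=p'[\mu(A)]^{\frac{1}{p'}}w(y).
\end{align*}
Integrating against $|\nabla u(y)|\,dy$, we see that $I_\alpha(|\nabla u|)$
is $\mu$-integrable on every ball, and hence finite $\mu$-almost everywhere.

Fix a nonzero, nonnegative, radial $\phi\in C_{\rm c}^\infty(B({\bf 0},1))$.
By scaling, we may normalize it so that
$\int_0^\infty t^{\alpha-1}\phi_t(z)\,dt=|z|^{\alpha-n}/\gamma(\alpha)$ for
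any $z\ne{\bf 0}$. At each $x$ with $I_\alpha(|\nabla u|)(x)<\infty$,
Fubini's theorem and integration by parts give
\begin{align*}
I_\alpha\nabla u(x)=\int_0^\infty t^{\alpha-1}\phi_t*\nabla u(x)\,dt
=\int_0^\infty t^{\alpha-2}(\nabla\phi)_t*u(x)\,dt.
\end{align*}
The components of $\nabla\phi$ have integral zero. By \eqref{eq:conv}, the
function $|I_\alpha\nabla u|$ is therefore bounded $\mu$-almost everywhere
by the right-hand side of \eqref{eq:pointwise}. The corollary now follows
from \eqref{eq:Minkowski} and Theorem~\ref{thm:osc}.
\end{proof}

\end{document}
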